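\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\Ac}{\mathfrak{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Finite-dimensional attractors for Kirchhoff wave models\\
with strong nonlinear damping: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

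\begin{abstract}
Chueshov proved that the Kirchhoff wave equation with state-dependent strong
damping, positive stiffness and a possibly supercritical source has a regular
global attractor of finite fractal dimension. We give a short self-contained
proof under the same hypotheses, including the construction of the semigroup.
Besides the energy inequality, it uses two differential inequalities. One is the
estimate that gives uniqueness. The other comes from testing the equation with
the Yosida approximation of the Laplacian, and gives asymptotic compactness and
$H^2$ regularity together. No splitting of solutions, smoothing estimate,
absorbing ball or energy identity for weak solutions is needed. Subcritical,
critical and supercritical sources are treated by one argument, and the
attraction holds in the strong topology of the energy space.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded domain with smooth boundary, let $\|\cdot\|$
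be the norm of $L_2(\Omega)$, and let $h\in L_2(\Omega)$. This paper concerns the problem
\begin{equation}\label{main}
\left\{\begin{array}{l}
u_{tt}-\sigma(\|\nabla u\|^2)\Delta u_t-\phi(\|\nabla u\|^2)\Delta u+f(u)=h,
\quad x\in\Omega,\ t>0,\\[2mm]
u|_{\partial\Omega}=0,\quad u(0)=u_0,\quad u_t(0)=u_1 .
\end{array}\right.
\end{equation}
It is a damped version of Kirchhoff's string model; see \cite{Ch} for its
history. We write $\la_1$ for the first Dirichlet eigenvalue of $-\Delta$ and
impose the following conditions throughout.

\begin{assumption}\label{A}\leavevmode
\begin{enumerate}
\item[\bf (i)] $\sigma,\phi\in C^1(\R_+)$, and $\sigma(s)>0$, $\phi(s)>0$ for every $s\ge0$.
\item[\bf (ii)] $f\in C^1(\R)$, $f(0)=0$ and $\inf f'>-\infty$. For $d=1$ there is
no growth condition, and we put $p=1$. For $d\ge2$,
\[
|f'(\xi)|\le C(1+|\xi|^{p-1})\quad\text{with}\quad 1\le p<p_{**}=\frac{d+4}{(d-4)_+}.
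\]
In the \emph{supercritical case} $d\ge3$, $p>(d+2)/(d-2)$, we also require
$f'(\xi)\ge c_0|\xi|^{p-1}-c_1$ with $c_0>0$.
\item[\bf (iii)] Put $\mu_f=\liminf_{|\xi|\to\infty}f(\xi)/\xi$ and
$\mu_\phi=\liminf_{s\to\infty}\phi(s)$. Either $\mu_\phi>0$ and
$\la_1\mu_\phi+\mu_f>0$, or else $\mu_f>0$ and $s\phi(s)\to\infty$ as $s\to\infty$.
\end{enumerate}
\end{assumption}

\begin{remark}
These are the hypotheses of the attractor theorem \cite[Theorem 3.11]{Ch},
collected in one place. (We follow the numbering of the arXiv version.)
The functions $\sigma$ and $\phi$ need not be monotone or bounded away from zero
on $\R_+$.
\end{remark}

The main result of Chueshov \cite[Theorems 3.11, 3.13 and 3.16]{Ch} says that
\eqref{main} has a global attractor which is bounded in $H^2\times H^1$, equals the
unstable set of the equilibria, and has finite fractal dimension. In the
supercritical case the attraction there is \emph{partially strong}: it is strong
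in $H^1_0\times L_2$, but the displacement converges only weakly in $L_{p+1}$.
Ding, Yang and Li \cite{DYL} later obtained strong attraction.

The proof in \cite{Ch} builds on Kalantarov and Zelik \cite{KZ}. It differentiates
the equation in time to get a weighted smoothing estimate for $u_{tt}$, deduces the
energy identity, and finds an absorbing ball by a barrier method. Then, following
Pata and Zelik \cite{PZ}, it splits the solution by means of an auxiliary nonlinear
pseudoparabolic problem forced by $u_{tt}$. The dimension is estimated in a space
of short trajectories. Decompositions of the solution also underlie the regularity
method of Conti and Pata \cite{CP}. For $\sigma=1$, affine $\phi$ and a
time-dependent force, Yang, Li and Feng \cite{YLF} prove strong asymptotic
compactness without splitting. They combine the energy identity, obtained as in
\cite{Ch}, with a compensated compactness criterion and Ball's method \cite{Ball}.
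That argument does not give $H^2$ regularity or a dimension bound.

We prove Chueshov's theorem, with strong attraction, by a shorter route
(Theorem~\ref{th:main}). The natural multiplier for an $H^2$ bound is $Au$, where
$A=-\Delta$. It is used in \cite[Proposition 3.7]{Ch} for data in $H^2$, but it is
not available for data of finite energy. We use $A(1+\eps A)^{-1}u$ instead. This
is admissible for every weak solution, and the monotone part of the source still
has the right sign. For $w=(1+\eps A)^{-1}u(t)$ we get
\[
\|\Delta w\|^2+\eps^{-1}\|\nabla(u(t)-w)\|^2\le C\,(1+\eps^{-1}e^{-\ga t})
\qquad\text{for all }\eps>0,\ t\ge0 .
\]
The choice $\eps=e^{-\ga t}$ shows that $u(t)$ is exponentially close to a ball of
$H^2$. Since no smoothing of $u_t$ or $u_{tt}$ is involved, we can construct the
attractor first, in $H^1_0\times H^{-1}$, and study time regularity only on it.
There the inequality already proved for uniqueness gives both the remaining
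regularity and the dimension bound. Strong attraction follows because the energy
does not increase.

We have not seen the Yosida approximation used in this way for these models. The
other ideas are known. The sign property of the approximation is classical in
monotone operator theory \cite{BCP,Br}. The multipliers $z$ and $A^{-1}z_t$ for a
difference $z$ of solutions are due to \cite{KZ}, and Lemma~\ref{le:dif} and
Proposition~\ref{pr:qs} are streamlined forms of their adaptation in \cite{Ch}.
Deriving time regularity and finite dimension from such an estimate is the
quasi-stability method of Chueshov and Lasiecka \cite{CL1,CL2}, whose covering
argument goes back to \cite{Lad,MN}. The use of energy sublevel sets is standard for
gradient systems \cite{Hale,Lad}, and our two passages from weak to strong
convergence are variants of the energy method \cite{Ball}. All of these steps are
proved below. We quote only textbook analysis and the basic lemma on
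$\omega$-limit sets. The other topics of \cite{Ch} (the finer well-posedness theory,
which allows degenerate $\phi$, and the supplements in its Theorem 3.18, which need
further hypotheses) are not treated here.

Section~\ref{s2} constructs the solutions and estimates their differences.
Section~\ref{s3} states and proves the attractor theorem.

\section{Well-posedness}\label{s2}

Let $A=-\Delta$ with Dirichlet conditions and let $\{e_k\}$ be its orthonormal
eigenbasis. Let $H_s$, $s\in\R$, be the associated Hilbert scale, with norms
$\|u\|_s=\|A^{s/2}u\|$. Thus $H_{-1}=H^{-1}$, $H_0=L_2$, $H_1=H^1_0$ and
$H_2=H^2\cap H^1_0$. The symbol $(\cdot,\cdot)$ denotes the $L_2$ product and the
dualities extending it. For $s<s'$ and $\eta>0$,
\begin{equation}\label{ehr}
\|w\|_s^2\le\eta\|w\|_{s'}^2+C_\eta\|w\|_{-2}^2 .
\end{equation}
Put $V=H_1\cap L_{p+1}(\Omega)$. This space equals $H_1$ outside the supercritical
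case, and $C_0^\infty(\Omega)$ is dense in it. Since $p<p_{**}$, we can fix
$\theta\in(1,2)$ with $H_\theta\subset V$, and then $V'\subset H_{-\theta}$. We use the spaces
\[
\cH=V\times H_0,\qquad X=H_1\times H_{-1},\qquad Y=H_0\times H_{-2},\qquad
\cH_r=H_{1+r}\times H_r\quad(0\le r\le1).
\]
In the chain $\cH_1\subset\cH\subset X\subset Y$ the first and last embeddings are compact.

Put $g(\xi)=f(\xi)+c\xi$, with $c$ so large that $g'\ge0$, and
$g'(\xi)\ge c_0|\xi|^{p-1}$ in the supercritical case. The map
$g:V\to L_{1+1/p}(\Omega)\subset V'$ is bounded on bounded sets. It is sequentially
weakly continuous, because a bounded sequence in $L_{1+1/p}$ that converges in
measure converges weakly. Let $\Phi$, $F$, $G$ be the primitives of $\phi$, $f$, $g$
vanishing at zero. The energy
\[
\cE(u;v)=\tfrac12\|v\|^2+\tfrac12\Phi(\|u\|_1^2)+\int_\Omega F(u)\,dx-(h,u)
\]
is continuous on $\cH$ and bounded on bounded sets. Its sublevel sets and the set
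of equilibria are
\[
\sB_R=\{y\in\cH:\cE(y)\le R\},\qquad
\cN=\{(u;0)\in\cH:\phi(\|u\|_1^2)Au+f(u)=h\}.
\]
We always take $R\ge0$, so that $\sB_R$ is nonempty.

\begin{definition}
A \emph{weak solution} on $[0,T]$ is a distributional solution of \eqref{main} with
\begin{equation}\label{class}
u\in L_\infty(0,T;V),\qquad u_t\in L_\infty(0,T;H_0)\cap L_2(0,T;H_1).
\end{equation}
\end{definition}

Below, $C$ and $\ga$ are positive constants that may depend on the $\cH$-bound of the
solutions considered (or on $R$), but not on time. For a weak solution put
$a(t)=\sigma(\|u(t)\|_1^2)$ and $b(t)=\phi(\|u(t)\|_1^2)$. Then $u\in C([0,T];H_1)$,
\begin{equation}\label{eq}
u_{tt}+aAu_t+bAu=h+cu-g(u)\quad\text{in }L_2(0,T;V'),
\end{equation}
and
\begin{equation}\label{coef}
C^{-1}\le a,b\le C,\qquad |a'|\le C\|u_t\|_1,\qquad \|u_{tt}\|_{-2}\le C .
\end{equation}
Hence $y=(u;u_t)$ is Lipschitz in $Y$, weakly continuous in $\cH$ and continuous
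in $X$. By \eqref{eq}, $y_t$ is weakly continuous in $Y$. Finally, we write
\[
D(u,v)=(g(u)-g(v),u-v)\ge0,\qquad u,v\in V .
\]

\begin{theorem}[Well-posedness]\label{th:wp}
For each $(u_0;u_1)\in\sB_R$, problem \eqref{main} has a unique weak solution, defined
for all $t\ge0$. Its energy is nonincreasing, and
\begin{equation}\label{diss}
\sup_{t\ge0}\|(u(t);u_t(t))\|_\cH+\int_0^\infty\|u_t\|_1^2\,dt\le C_R .
\end{equation}
If $u,v$ are solutions starting in $\sB_R$, then $z=u-v$ and $Z=(z;z_t)$ satisfy
\begin{equation}\label{lip}
\sup_{[0,T]}\|Z\|_X^2+\int_0^T\big[\|Z_t\|_Y^2+D(u,v)\big]dt\le C_{R,T}\|Z(0)\|_X^2 .
\end{equation}
\end{theorem}

We need three lemmas. The first collects the properties of the source and the energy.

\begin{lemma}\label{le:en}
There is $\kappa\ge0$, positive exactly in the supercritical case, such that the
following hold.
\begin{enumerate}
\item[\bf (a)] $D(u,v)\ge\kappa\|u-v\|_{L_{p+1}}^{p+1}$. On bounded subsets of $V$ we also have
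$\|g(u)-g(v)\|_{-\theta}^2\le C\,D(u,v)$.
\item[\bf (b)] The sets $\sB_R$ and $\cN$ are bounded in $\cH$.
\item[\bf (c)] Let $y_n$ be bounded in $\cH$ and $y_n\to y$ in $X$. Then $y\in\cH$ and
$\cE(y)\le\liminf\cE(y_n)$. If moreover $\limsup\cE(y_n)\le\cE(y)$, then $y_n\to y$ in $\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The integral of $|\xi|^{p-1}$ over an interval of length $l$ is at least
$2(l/2)^p/p$. This gives the first claim. For the second, write $g(u)-g(v)=qz$ with
$z=u-v$ and $q=\int_0^1g'(v+\la z)\,d\la\ge0$. The weight $q$ is bounded in
$L_{(p+1)/(p-1)}$. (This is $L_\infty$ if $p=1$; for $d=1$ use $H_1\subset L_\infty$.) Hence
\[
|(qz,w)|^2\le\int_\Omega qz^2dx\int_\Omega qw^2dx
\le C\,D(u,v)\|w\|_{L_{p+1}}^2\le C\,D(u,v)\|w\|_\theta^2 .
\]

(b) By Assumption~\ref{A}(iii) there is $m\ge0$ with $s(\phi(s)-m)\to\infty$ and
$\mu_f>-m\la_1$. Indeed, take $\max\{0,-\mu_f/\la_1\}<m<\mu_\phi$ in the first
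alternative and $m=0$ in the second. Since $\phi(s)-m\ge1/s$ for large $s$, also
$\Phi(s)-ms\to\infty$. For some $\delta>0$,
\[
\min\{2F(\xi),\xi f(\xi)\}\ge(\delta-m\la_1)\xi^2+\delta\kappa|\xi|^{p+1}-C .
\]
With $s=\|u\|_1^2\ge\la_1\|u\|^2$ we obtain
\begin{align*}
2\cE(u;v)&\ge\|v\|^2+\Phi(s)-ms+\delta\kappa\|u\|_{L_{p+1}}^{p+1}-C,\\
s\phi(s)+(f(u)-h,u)&\ge s(\phi(s)-m)+\delta\kappa\|u\|_{L_{p+1}}^{p+1}-C .
\end{align*}
The first line bounds $\sB_R$. The second bounds $\cN$, where its left side vanishes.

(c) Write $y_n=(u+z_n;v_n)$ and $y=(u;v)$. By reflexivity, $y_n\rightharpoonup y$ in $\cH$. By (a),
\[
\int_\Omega[G(u+z_n)-G(u)]\,dx-(g(u),z_n)=\int_0^1D(u+\la z_n,u)\frac{d\la}{\la}
\ge\frac{\kappa}{p+1}\|z_n\|_{L_{p+1}}^{p+1}.
\]
The functional $\cE-\frac12\|v\|^2-\int_\Omega G(u)\,dx$ is continuous in the norm of $X$. Therefore
\[
\cE(y_n)-\cE(y)\ge\tfrac12\|v_n-v\|^2+\tfrac{\kappa}{p+1}\|z_n\|_{L_{p+1}}^{p+1}+o(1),
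\]
which proves both claims.
\end{proof}

The next identity will give existence, uniqueness and compactness. For $\eps>0$ let
\[
J_\eps=(I+\eps A)^{-1},\qquad A_\eps=AJ_\eps=\eps^{-1}(I-J_\eps).
\]
Since $J_\eps$ maps $H_0$ into $H_2\subset V$, the Yosida approximation $A_\eps$ is a
bounded operator on $V$.

\begin{lemma}\label{le:id}
Let $z$ belong to the class \eqref{class} and solve $z_{tt}+aAz_t+bAz=\ell$, where
$a\in H^1(0,T)$, $\min a>0$, $b\in L_\infty(0,T)$ and $\ell\in L_2(0,T;V')$. For $B=I$ or
$B=A_\eps$, the bracket below is absolutely continuous and
\begin{equation}\label{id}
\frac{d}{dt}\Big[\frac{(z_t,Bz)}{a}+\frac{(Az,Bz)}2\Big]+\frac ba(Az,Bz)
=\frac{(z_t,Bz_t)+(\ell,Bz)}{a}+\Big(\frac1a\Big)'(z_t,Bz).
\end{equation}
\end{lemma}

\begin{proof}
We have $z_{tt}\in L_2(0,T;V')$ and $Bz\in L_2(0,T;V)$. Mollification in time gives
$\frac d{dt}(z_t,Bz)=(z_{tt},Bz)+(z_t,Bz_t)$ and $\frac d{dt}(Az,Bz)=2(Az_t,Bz)$.
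Now pair the equation with $Bz/a$.
\end{proof}

\begin{lemma}\label{le:dif}
Let $u,v$ be weak solutions, $z=u-v$, $Z=(z;z_t)$, and
\[
k=1+\|u_t\|_1^2+\|v_t\|_1^2,\qquad L=\|Z\|_Y^2+\big(\|u\|_1^2-\|v\|_1^2\big)^2 .
\]
There is an absolutely continuous function $\Psi$ with
$C^{-1}\|Z\|_X^2\le\Psi\le C\|Z\|_X^2$ such that
\begin{equation}\label{dif}
\Psi'+\ga\big[\Psi+\|z_t\|^2+D(u,v)\big]\le CkL .
\end{equation}
\end{lemma}

\begin{proof}
Let $a,b$ be the coefficients of $u$ and $\tilde a,\tilde b$ those of $v$. Put
$\Gamma=g(u)-g(v)$ and $D=D(u,v)=(\Gamma,z)$. Then
\begin{equation}\label{z}
z_{tt}+aAz_t+bAz=\psi-\Gamma,\qquad \psi=cz-(a-\tilde a)Av_t-(b-\tilde b)Av .
\end{equation}
Since $\sigma$ and $\phi$ are locally Lipschitz, $\|\psi\|_{-1}^2\le CkL$.
Apply \eqref{id} with $B=I$. By \eqref{coef} and Young's inequality there are
$\ga_0,C_0>0$ with
\begin{equation}\label{m1}
\frac d{dt}\Big[\frac{(z_t,z)}a+\frac12\|z\|_1^2\Big]+2\ga_0\big(\|z\|_1^2+D\big)
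\le C_0\|z_t\|^2+CkL .
\end{equation}
Next pair \eqref{z} with $A^{-1}z_t\in L_2(0,T;H_2)$, which is allowed because
$z_{tt}\in L_2(0,T;H_{-2})$. Lemma~\ref{le:en}(a) gives
\[
\frac12\frac d{dt}\|z_t\|_{-1}^2+a\|z_t\|^2
\le C\big(\|z\|+\|\psi\|_{-1}\big)\|z_t\|+CD^{1/2}\|z_t\|_{\theta-2}.
\]
As $\theta-2<0$, Young's inequality and \eqref{ehr} yield, for every $\eta>0$,
\begin{equation}\label{m2}
\frac d{dt}\|z_t\|_{-1}^2+a\|z_t\|^2\le\eta D+C_\eta kL .
\end{equation}
Set $\Psi=(z_t,z)/a+\frac12\|z\|_1^2+K\|z_t\|_{-1}^2$. Take $K$ so large that $\Psi$ is
equivalent to $\|Z\|_X^2$ and $Ka\ge C_0+1$. Adding $K$ times \eqref{m2}, with
$\eta=\ga_0/K$, to \eqref{m1} gives \eqref{dif}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wp}]
\emph{Uniqueness.} For any two weak solutions, $L\le C\Psi$ and $k\in L_1(0,T)$.
By \eqref{z} and Lemma~\ref{le:en}(a), $\|z_{tt}\|_{-2}^2\le C(\|z_t\|^2+D+k\Psi)$.
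So \eqref{dif} and Gronwall's lemma give \eqref{lip}, with a constant depending on the
$\cH$-bounds of the solutions and on $\int_0^Tk\,dt$. This proves uniqueness, and
\eqref{lip} as stated will follow from \eqref{diss}.

\emph{Existence.} The span of $\{e_k\}$ is dense in $H_2$, hence in $V$. Take Galerkin
approximations $y^N=(u^N;u^N_t)$, with $u^N(t)\in{\rm span}\{e_1,\dots,e_N\}$, such that
$y^N(0)\to(u_0;u_1)$ in $\cH$. Denote their coefficients by $a_N,b_N$. They satisfy
\[
\cE(y^N(t))+\int_0^ta_N\|u_t^N\|_1^2\,d\tau=\cE(y^N(0)).
\]
By Lemma~\ref{le:en}(b) they are global, and for large $N$ they obey \eqref{coef} and
\eqref{diss} uniformly. In particular $s_N=\|u^N\|_1^2$ is bounded in $H^1(0,T)$.
By the Arzel\`a--Ascoli theorem, along a subsequence,
\[
y^N\to y=(u;u_t)\ \text{ in }C([0,T];Y),\qquad s_N\to s\ \text{ in }C[0,T].
\]
Then $y^N(t)\rightharpoonup y(t)$ in $\cH$ for every $t$, and $u^N_t\to u_t$ in
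$L_2(0,T;H_0)$ by \eqref{ehr}. The limit lies in the class \eqref{class} and solves
\eqref{eq} with $a=\sigma(s)$ and $b=\phi(s)$. Also $1/a_N\to1/a$ uniformly and weakly in
$H^1(0,T)$.

It remains to identify $s$. Integrating \eqref{id} with $B=I$ gives
\begin{multline*}
\frac12\|u(t)\|_1^2+\int_0^t\frac{b\|u\|_1^2+(g(u),u)}a\,d\tau\\
=\frac12\|u(0)\|_1^2-\Big[\frac{(u_t,u)}a\Big]_0^t
+\int_0^t\Big[\frac{\|u_t\|^2+(h+cu,u)}a+\Big(\frac1a\Big)'(u_t,u)\Big]d\tau .
\end{multline*}
The same equality holds for $u^N,a_N,b_N$, and its right side converges to the one
displayed. The integral on the left is lower semicontinuous by Fatou's lemma, since
$b_N>0$ and $\xi g(\xi)\ge0$. Hence $\limsup\|u^N(t)\|_1\le\|u(t)\|_1$. So
$y^N(t)\to y(t)$ in $X$ and $s=\|u\|_1^2$, and $u$ is a weak solution.

By uniqueness, the solutions obtained for different $T$ agree. The bound \eqref{diss}
passes to the limit, and $\cE(y(t))\le\cE(y(0))$ by Lemma~\ref{le:en}(c). Uniqueness
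lets us restart at any time, so the energy is nonincreasing.
\end{proof}

\section{Long-time dynamics}\label{s3}

\subsection{The semigroup and the main theorem}

Theorem~\ref{th:wp} defines a semigroup $S(t)(u_0;u_1)=(u(t);u_t(t))$ on $\cH$. Each
$\sB_R$ is forward invariant. In the metric of $X$ it is complete by
Lemma~\ref{le:en}(b,c), and $S(t)$ is continuous on it by \eqref{lip}. Every bounded
subset of $\cH$ lies in some $\sB_R$.

By a \emph{global attractor} we mean a compact set $\Ac\subset\cH$ such that
$S(t)\Ac=\Ac$ for all $t\ge0$ and $\sup_{y\in B}\dist_\cH(S(t)y,\Ac)\to0$ as
$t\to\infty$ for every bounded $B\subset\cH$. The \emph{unstable set}
$\mathbb M_+(\cN)$ consists of the values $y(0)$ of full trajectories with
$\dist_\cH(y(t),\cN)\to0$ as $t\to-\infty$. The \emph{fractal dimension} of a compact
set is $\limsup_{\delta\to0}\ln n(\delta)/\ln(1/\delta)$, where $n(\delta)$ is the
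least number of sets of diameter at most $\delta$ that cover it.

\begin{theorem}\label{th:main}
Under Assumption~\ref{A}, the semigroup $S(t)$ has a global attractor $\Ac$ in $\cH$,
with the following properties.
\begin{enumerate}
\item[\bf 1.] $\Ac$ is bounded in $\cH_1=(H^2\cap H^1_0)\times H^1_0$, and all full
trajectories in $\Ac$ satisfy
\begin{equation}\label{reg}
\sup_{t\in\R}\Big(\|\Delta u(t)\|^2+\|\nabla u_t(t)\|^2+\|u_{tt}(t)\|_{-1}^2
+\int_t^{t+1}\|u_{tt}\|^2d\tau\Big)\le C .
\end{equation}
\item[\bf 2.] $\Ac=\mathbb M_+(\cN)$, and $\dist_\cH(S(t)y,\cN)\to0$ as $t\to\infty$ for
every $y\in\cH$.
\item[\bf 3.] $\Ac$ has finite fractal dimension in $\cH$ and in
$[H^{1+r}\cap H^1_0](\Omega)\times H^r(\Omega)$ for every $r<1$.
\end{enumerate}
\end{theorem}

The partially strong topology is Hausdorff and weaker than the norm topology, so
$\Ac$ is also the partially strong attractor. Thus the theorem contains
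\cite[Theorems 3.11, 3.13 and 3.16]{Ch}.

\subsection{Asymptotic compactness}

\begin{proposition}\label{pr:yos}
Every solution starting in $\sB_R$ satisfies
\begin{equation}\label{yos}
\|J_\eps u(t)\|_2^2+\eps^{-1}\|u(t)-J_\eps u(t)\|_1^2\le C\big(1+\eps^{-1}e^{-\ga t}\big),
\qquad t\ge0,\ \eps>0,
\end{equation}
where $C,\ga>0$ depend on $R$ but not on $\eps$.
\end{proposition}

\begin{proof}
Fix $\eps$ and put $w=J_\eps u$, so that $A_\eps u=Aw=(u-w)/\eps\in V$. Since
$u=w+\eps Aw$, the left side of \eqref{yos} equals
\[
Q:=(Au,A_\eps u)=\|Aw\|^2+\eps\|Aw\|_1^2 .
\]
We claim that $(g(u),Aw)\ge0$. The truncations $g_n(\xi)=g(\max\{-n,\min\{\xi,n\}\})$
are Lipschitz, nondecreasing and vanish at zero. Therefore
\[
(g_n(u),Aw)=\eps^{-1}(g_n(u)-g_n(w),u-w)+\int_\Omega g_n'(w)|\nabla w|^2dx\ge0 .
\]
Since $|g_n|\le|g|$ and $g(u)Aw\in L_1(\Omega)$, the claim follows by dominated convergence.

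Let $\chi=(u_t,Aw)/a+Q/2$. From $\|Aw\|^2\le Q$ and $\|u_t\|\le C$ we get
$Q/4-C\le\chi\le Q+C$. Apply \eqref{id} with $B=A_\eps$ to \eqref{eq}, and drop the term
containing $g$. Using \eqref{coef} and $(u_t,A_\eps u_t)\le\|u_t\|_1^2$, we find
\[
\chi'+\frac baQ\le C\|u_t\|_1^2+C\big(1+\|u_t\|_1\big)Q^{1/2}.
\]
As $b/a$ is bounded away from zero, this gives $\chi'+\ga\chi\le C(1+\|u_t\|_1^2)$.
By \eqref{diss}, $Q(t)\le CQ(0)e^{-\ga t}+C$. Finally,
$Q(0)\le\eps^{-1}\|u_0\|_1^2$ because $A_\eps\le\eps^{-1}I$.
\end{proof}

We use the following standard fact about $\omega$-limit sets; see \cite{Hale,Lad} or
\cite[Chapter I]{Tem}. Let $S(t)$ be a semigroup of continuous maps of a nonempty
bounded complete metric space $M$. Suppose that every sequence $S(t_n)y_n$ with
$y_n\in M$ and $t_n\to\infty$ has a convergent subsequence. Then the set $\omega(M)$ of
all limits of such sequences is nonempty and compact, and $S(t)\omega(M)=\omega(M)$.
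In particular, each of its points lies on a full trajectory contained in $\omega(M)$.

\begin{corollary}\label{co}
This fact applies to $M=\sB_R$ with the metric of $X$. The resulting set
$\Ac_R=\omega(\sB_R)$ is bounded in $H_2\times H_0$.
\end{corollary}

\begin{proof}
For each $t$ take $\eps=e^{-\ga t}$ in \eqref{yos}. This shows that $S(t)\sB_R$ lies
within $X$-distance $Ce^{-\ga t/2}$ of a fixed closed ball $\sK$ of $H_2\times H_0$.
The ball $\sK$ is compact in $X$. So the required subsequences exist, and
$\Ac_R\subset\sK$.
\end{proof}

\subsection{Global attractor and its dimension}

On $\Ac_R$ the nonlocal term in Lemma~\ref{le:dif} is of lower order.

\begin{proposition}[Quasi-stability]\label{pr:qs}
The difference $Z=(z;z_t)$ of two full trajectories in $\Ac_R$ satisfies, for $t\ge t_0$,
\begin{equation}\label{qs}
\|Z(t)\|_X^2+\int_{t_0}^te^{-\ga(t-\tau)}\|z_t\|^2d\tau
\le C_*e^{-\ga(t-t_0)}\|Z(t_0)\|_X^2+C_*\max_{[t_0,t]}\|Z\|_Y^2 ,
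\end{equation}
where $C_*,\ga>0$ depend only on $R$.
\end{proposition}

\begin{proof}
By Corollary~\ref{co}, $\big|\|u\|_1^2-\|v\|_1^2\big|=|(A(u+v),z)|\le C\|z\|$. Hence
$L\le C\|Z\|_Y^2$. Multiply \eqref{dif} by $e^{\ga\tau}$ and integrate, noting that
$\int_{t_0}^te^{-\ga(t-\tau)}k\,d\tau\le C$ by \eqref{diss}.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{th:main}}

\emph{Step 1: regularity.} Let $y=(u;u_t)$ be a full trajectory in $\Ac_R$, and let
$Z(t)=y(t+\delta)-y(t)$ with $\delta>0$. By \eqref{coef}, $\|Z\|_Y\le C\delta$.
Letting $t_0\to-\infty$ in \eqref{qs} gives
\[
\|Z(t)\|_X^2+\int_{t-1}^t\|z_t\|^2d\tau\le C\delta^2,\qquad t\in\R .
\]
Divide by $\delta^2$ and let $\delta\to0$. For every $t$, $Z(t)/\delta$ converges
weakly in $Y$ to $(u_t(t);u_{tt}(t))$. Weak lower semicontinuity and Corollary~\ref{co}
give \eqref{reg} on $\Ac_R$. Thus $\Ac_R$ is bounded in $\cH_1$. Being closed in $X$,
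it is compact in $\cH$, and the topologies of $X$ and $\cH$ agree on it. In particular,
the energy is continuous along trajectories in $\Ac_R$.

\medskip\noindent
\emph{Step 2: attraction in $\cH$.} Let $x_n\in\sB_R$ and $t_n\to\infty$. Along a
subsequence, $S(t_n-1)x_n\to x\in\Ac_R$ in $X$. Put
\[
y_n(\tau)=S(t_n-1+\tau)x_n,\qquad y(\tau)=S(\tau)x\in\Ac_R,\qquad0\le\tau\le1 .
\]
By \eqref{lip}, $y_n(\tau)\to y(\tau)$ in $X$ for every $\tau$. By the integral term in
\eqref{lip} and Lemma~\ref{le:en}(a), a further subsequence converges in $\cH$ for
almost every $\tau$. For such $\tau$, monotonicity of the energy gives
\[
\limsup_{n\to\infty}\cE(y_n(1))\le\lim_{n\to\infty}\cE(y_n(\tau))=\cE(y(\tau)).
\]
As $\tau\to1$, the right side tends to $\cE(y(1))$ by Step 1. Lemma~\ref{le:en}(c) now
shows that $S(t_n)x_n=y_n(1)\to y(1)\in\Ac_R$ in $\cH$. The sequences were arbitrary,
so $\Ac_R$ attracts $\sB_R$ uniformly in the norm of $\cH$.

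\medskip\noindent
\emph{Step 3: structure and independence of $R$.} Let $y=(u;u_t)$ be either a forward
trajectory in $\sB_R$, with $t_n\to+\infty$, or a full trajectory in $\Ac_R$, with
$t_n\to-\infty$. By Steps 1 and 2, a subsequence of $y(t_n)$ converges in $\cH$ to some
$y_*\in\sB_R$. The bound \eqref{diss} holds from any initial time, so $\|u_t\|_1^2$ is
integrable over the whole trajectory. Hence, for each $t>0$,
\[
\|u(t_n+t)-u(t_n)\|_1^2\le t\int_{t_n}^{t_n+t}\|u_t\|_1^2\,d\tau\to0 .
\]
By \eqref{lip}, the solution starting at $y_*$ is therefore constant, that is,
$y_*\in\cN$. So every forward trajectory approaches $\cN$ in $\cH$, and
$\Ac_R\subset\mathbb M_+(\cN)$.

By Lemma~\ref{le:en}(b), for all large $R$ the set $\sB_R$ contains the unit
neighbourhood of $\cN$ in $\cH$. If a full trajectory $y$ approaches $\cN$ as
$t\to-\infty$, then $y(-n)\in\sB_R$ for large $n$, and so $y(0)=S(n)y(-n)$ belongs to
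$\omega(\sB_R)$. Thus $\Ac_R=\mathbb M_+(\cN)$ for all large $R$. Call this set $\Ac$.
By Step 2 it attracts every bounded set, so it is the global attractor.
Assertions 1 and 2 are proved.

\medskip\noindent
\emph{Step 4: dimension.} Fix $R$ with $\Ac=\Ac_R$, and fix $T>0$ with
$C_*e^{-\ga T}\le1/8$. Let $\mathscr Z$ be the set of functions $Z$ on $[0,T]$ such that
\[
\sup_{[0,T]}\|Z\|_X^2+\int_0^T\|Z_t\|_Y^2\,dt\le C_{R,T},
\]
with the constant from \eqref{lip}. By the Arzel\`a--Ascoli theorem, $\mathscr Z$ is
precompact in $C([0,T];Y)$. Split it into finitely many pieces, say $n_0$, of diameter
at most $(8C_*)^{-1/2}$ in that space.

Let $M\subset\Ac$ have $X$-diameter at most $\delta$, and fix $y_0\in M$. By
\eqref{lip}, the function $\delta^{-1}(S(\cdot)y-S(\cdot)y_0)$ belongs to $\mathscr Z$
for each $y\in M$. This divides $M$ into at most $n_0$ parts. For $y,y'$ in the same
part, \eqref{qs} gives
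\[
\|S(T)y-S(T)y'\|_X^2\le\delta^2/8+\delta^2/8=(\delta/2)^2 .
\]
So $S(T)M$ is a union of at most $n_0$ sets of diameter at most $\delta/2$, with $n_0$
independent of $M$ and $\delta$. Since $S(T)\Ac=\Ac$, induction shows that $\Ac$ is a
union of at most $n_0^j$ sets of diameter at most $2^{-j}\,{\rm diam}_X\Ac$. Its fractal
dimension in $X$ is therefore at most $\log_2n_0$.

Finally, $\Ac$ is bounded in $\cH_1$, so interpolation gives
\[
\|y-y'\|_{\cH_r}\le C\|y-y'\|_X^{(1-r)/2},\qquad y,y'\in\Ac,\quad0\le r<1 .
\]
Hence the dimension of $\Ac$ in $\cH_r$ is at most $2(1-r)^{-1}\log_2n_0$. Each space in
assertion 3 contains $\cH_r$ continuously for some $r\in[0,1)$; for $\cH$ take
$r=\theta-1$. This proves assertion 3. \qed

\end{document}
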